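\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\intd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sign}{sign}
\DeclarePairedDelimiter\norm\lVert\rVert

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Crofton Formulae for Tensorial Curvature Measures]
{A Short Proof of the Crofton Formulae for Tensorial Curvature Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Weis determined the mean of the intrinsic tensorial curvature
measures of the sections of a convex body by affine $k$-flats, weighted
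with a power of the metric tensor of the flat. We give a short proof of
their formula, for all convex bodies and with the same constants. The
squared subspace determinant that governs the sections is first averaged
over the orthogonal maps fixing two vectors. What remains are moments of
a uniform point on a sphere. No integral formulae for tensors on
Grassmannians and no summation identities for Gamma functions are
needed. The same averaging lemma also gives the extrinsic Crofton
formulae.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The \emph{Crofton formula} recovers the intrinsic volumes of a convex
body $K\subset\R^n$ from those of its flat sections. If $\mu_k$ is the
invariant measure on the space $A(n,k)$ of $k$-flats and
$0\le j\le k\le n$, then
\[
  \int_{A(n,k)}V_j(K\cap E)\,\mu_k(\intd E)=\alpha_{njk}V_{n-k+j}(K)
\]
with a constant $\alpha_{njk}$ that does not depend on $K$ (see
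\cite[Section~4.4]{Schneider}).

This formula has been extended in two directions. Federer
\cite{Federer} localized it to curvature measures. Hug, Schneider and
Schuster \cite{HSS} found its counterpart for the \emph{Minkowski
tensors}, whose systematic study goes back to McMullen \cite{McMullen},
and Bernig and Hug \cite{BH} treated the translation invariant tensors
by algebraic methods. The two directions meet in the \emph{tensorial
curvature measures}. For these, Hug and Weis \cite{HW} proved Crofton
formulae in which the measure of a section is formed either within the
intersecting flat (intrinsically) or in $\R^n$ (extrinsically). Their
main result, \cite[Theorem~2]{HW}, is the general intrinsic formula.
Svane and Jensen \cite{SJ} obtained the unweighted global formulae for
sets of positive reach. The extrinsic formulae were completed in
\cite{HWgen}, as a consequence of the kinematic formulae in
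\cite{HWkin}.

The proof in \cite{HW} starts from a translative formula of Rataj
\cite{Rataj}, which leads to an integral over the Grassmannian involving
a squared subspace determinant $[F,L]^2$. This integral is transformed
by means of \cite[Corollary~4.2]{HSS} and expanded into a triple sum,
to whose terms the evaluation of $\int[F,L]^2Q(L)^i\,\nu_k(\intd L)$ in
\cite[Corollary~4.6]{HSS} applies. One alternating sum is then removed
again by an identity for Gamma functions, proved with Zeilberger's
algorithm.

The purpose of this article is to give a proof that needs none of these
results. We evaluate all tensors at a vector $y$. Apart from $[F,L]^2$,
the integrand then sees $L$ only through its position relative to $y$
and to a normal vector $u$. Hence $[F,L]^2$ may be averaged over the
orthogonal maps fixing $u$ and $y$ before anything is expanded. The
average is found by changing signs of coordinates (Lemma~\ref{Lem_avg}).
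It is $\norm{p_Lu}^2$ times an affine function of a single variable, and
each term in the constants of \cite{HW} then appears directly as a
product of spherical moments.

From \cite{HSS,HW} we keep the reduction to polytopes and the splitting
of $L$ along $L\cap u^\perp$. The polytopal case of Rataj's formula is
proved below from two Jacobians of linear maps. Averaging products of
Pl\"ucker coordinates by invariance is a standard device; for its use in
integral geometry see Hug, Rataj and Weil \cite[Section~5]{HRW}. The
formulae themselves are known, and our contribution is the route to
them.

The article is organized as follows. Section~\ref{sec2} introduces the
measures and two elementary tools, and Section~\ref{sec3} states the
formulae. The complete proof of the main theorem is in
Section~\ref{sec4}. Section~\ref{sec5}, on which that proof does not
depend, treats the boundary cases and the extrinsic formulae.

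\section{Basic Tools}\label{sec2}

We use the notation and normalizations of \cite{HW}. Thus $\cK^n$ is the
set of nonempty compact convex subsets of $\R^n$, $\cB(\R^n)$ is the
Borel $\sigma$-algebra, $\cH^l$ is the Hausdorff measure, and
$\omega_n=\cH^{n-1}(\Sn)=2\pi^{n/2}/\Gamma(\frac n2)$. The Grassmannian
$G(n,k)$ carries the invariant probability measure $\nu_k$, and
\[
  \int_{A(n,k)}g\,\intd\mu_k
  =\int_{G(n,k)}\int_{L^\perp}g(L+z)\,\cH^{n-k}(\intd z)\,\nu_k(\intd L).
\]
The orthogonal projection to a subspace $L$ is $p_L$, and
$\pi_L(u)=p_Lu/\norm{p_Lu}$. In expressions such as $p_F$ or $F^\perp$,
a flat or a face $F$ stands for its direction space. We write $\E$ for
expectation; a \emph{uniform} random object is one whose law is the
invariant probability measure.

A symmetric tensor $T$ is identified with the polynomial
$y\mapsto T(y,\dots,y)$ on $\R^n$, so that the symmetric tensor product
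becomes the product of polynomials. A vector $u$ is the polynomial
$u\cdot y$, and the metric tensors $Q$ and $Q(F)$ are $\norm y^2$ and
$\norm{p_Fy}^2$.

For a polytope $P$, let $\cF_j(P)$ be the set of its $j$-faces and
$N(P,F)$ its normal cone at the face $F$. For $0\le j<n$, $r,s\in\N_0$
and $\eps\in\{0,1\}$, the \emph{(generalized) tensorial curvature
measures} of $P$ are
\begin{equation}\label{def}
  \phi_j^{r,s,\eps}(P,\beta)=\sum_{F\in\cF_j(P)}Q(F)^\eps
  \int_{F\cap\beta}x^r\,\cH^j(\intd x)
  \int_{N(P,F)\cap\Sn}u^s\,\cH^{n-j-1}(\intd u),
\end{equation}
where $\beta\in\cB(\R^n)$. On $\cK^n$ they are defined by weakly
continuous extension. For $\eps=0$, the extension is
\[
  \phi_j^{r,s,0}(K,\beta)
  =\omega_{n-j}\int_{\beta\times\Sn}x^ru^s\,\Lambda_j(K,\intd(x,u)),
\]
where the support measure $\Lambda_j(K,\cdot)$ is nonnegative, weakly
continuous in $K$ and of total mass $V_j(K)$
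\cite[Section~4.2]{Schneider}. For $\eps=1$, the extension exists by a
theorem of Hug and Schneider \cite{HS}. We use that theorem only as the
definition of $\phi_j^{r,s,1}(K,\cdot)$ when $K$ is not a polytope.

If $K\subset E\in A(n,k)$ and $j<k$, the \emph{intrinsic} measure
$\phi_{j,E}^{r,s,0}(K,\cdot)$ is defined in the same way with $E$ as the
ambient space. For polytopes, this means that the normal cones in
\eqref{def} are taken in the direction space of $E$ and that
$\cH^{n-j-1}$ becomes $\cH^{k-j-1}$. Finally,
$\phi_{k,E}^{r,0,0}(K,\beta)=\int_{K\cap\beta}x^r\,\cH^k(\intd x)$, and
$\phi_n^{r,0,0}$ is the case $E=\R^n$. All these measures vanish for the
empty set.

Our first tool is the exterior algebra of $\R^n$ with its usual scalar
product, on which linear maps act factor by factor. If $\eta$ is the
wedge product of an orthonormal basis of a subspace $V$, we say that
$\eta$ \emph{represents} $V$. Expansion in an adapted orthonormal basis
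then shows that, for every multivector $\xi$,
\begin{equation}\label{height}
  \norm{\xi\wedge\eta}=\norm{p_{V^\perp}\xi}.
\end{equation}
For subspaces $F,L$, let $\xi$ represent $F^\perp$ and let $\eta$
represent $L^\perp$. The \emph{subspace determinant} is
\begin{equation}\label{det}
  [F,L]:=\norm{\xi\wedge\eta}=\norm{p_L\xi}=\norm{p_F\eta}.
\end{equation}
It is therefore the Jacobian of $p_L\colon F^\perp\to L$, and also that
of $p_F\colon L^\perp\to F$ and of its adjoint
$p_{L^\perp}\colon F\to L^\perp$.

The second tool is the classical formula for Dirichlet moments. Put
$(x)_a=\Gamma(x+a)/\Gamma(x)$. Let $V,V'$ be orthogonal subspaces of
dimensions $l,l'\ge1$ in a Euclidean space of dimension $m$, and let $e$
be a uniform unit vector of that space. Then
\begin{equation}\label{moment}
  \E\,\norm{p_Ve}^{2a}\norm{p_{V'}e}^{2a'}
  =\frac{(\frac l2)_a\,(\frac{l'}2)_{a'}}{(\frac m2)_{a+a'}},
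  \qquad a>-\tfrac l2,\quad a'>-\tfrac{l'}2 .
\end{equation}
Indeed, let $X$ be a standard Gaussian vector. Then $p_VX$ and $p_{V'}X$
are independent, so are $\norm X$ and $e=X/\norm X$, and
$\E\norm{p_VX}^{2a}=2^a(\frac l2)_a$.

\section{The Crofton Formulae}\label{sec3}

From now on we abbreviate
\[
  c:=n-k,\qquad d:=n-k+j .
\]

\subsection{The Main Formula}

The following is \cite[Theorem~2]{HW}.

\begin{theorem}\label{Thm_main}
Let $K\in\cK^n$, $\beta\in\cB(\R^n)$ and $i,j,k,r,s\in\N_0$, where
$j<k<n$ and $k>1$. Then
\begin{multline*}
  \int_{A(n,k)}Q(E)^i\,\phi_{j,E}^{r,s,0}(K\cap E,\beta\cap E)\,
  \mu_k(\intd E)\\
  =\gamma\sum_{z=0}^{\lfloor s/2\rfloor+i}Q^z
  \Bigl(\lambda_z^{(0)}\phi_d^{r,s+2i-2z,0}(K,\beta)
  +\lambda_z^{(1)}\phi_d^{r,s+2i-2z-2,1}(K,\beta)\Bigr),
\end{multline*}
with the constants
\begin{align*}
  \gamma&=\binom{d-1}{j}\frac{\Gamma(\frac{c+1}2)}{2\pi},\\
  \lambda_z^{(\eps)}&=\sum_{p=0}^i\;
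  \sum_{q=(z-p+\eps)^+}^{\lfloor s/2\rfloor+i-p}
  (-1)^{p+q-z}\binom{p+q-\eps}{z}M_{p,q}\,\vartheta_{p,q}^{(\eps)},\\
  M_{p,q}&=\binom ip\binom{s+2i-2p}{2q}\Gamma(q+\tfrac12)\\
  &\qquad\times
  \frac{\Gamma(\frac{j+s}2+i-p-q+1)}{\Gamma(\frac{d+s}2+i-p+1)}\,
  \frac{\Gamma(\frac{k-1}2+p)\,\Gamma(\frac c2+q)}
       {\Gamma(\frac{n+1}2+p+q)},\\
  \vartheta_{p,q}^{(0)}&=d\bigl(\tfrac{k-1}2+p\bigr),\qquad
  \vartheta_{p,q}^{(1)}=pc-q(k-1).
\end{align*}
\end{theorem}

For $z=\lfloor s/2\rfloor+i$, the sum defining $\lambda_z^{(1)}$ is
empty and the corresponding term is absent.

\subsection{The Boundary Cases}

The cases $j=k$ and $k=1$ are \cite[Theorems~1 and~3]{HW}.

\begin{theorem}\label{Thm_bd}
Let $K\in\cK^n$, $\beta\in\cB(\R^n)$ and $i,r,s\in\N_0$.

{\rm (a)} For $0\le k<n$, with $(0)_0=1$ and $(0)_i=0$ for $i\ge1$,
\[
  \int_{A(n,k)}Q(E)^i\,\phi_{k,E}^{r,0,0}(K\cap E,\beta\cap E)\,
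  \mu_k(\intd E)
  =\frac{(\frac k2)_i}{(\frac n2)_i}\,Q^i\phi_n^{r,0,0}(K,\beta).
\]

{\rm (b)} For $k=1<n$, $j=0$ and $m=s+2i$, the integral in
Theorem~\ref{Thm_main} equals
\begin{align*}
  &\frac{\Gamma(\frac n2)\Gamma(\frac{m+1}2)}{\pi\,\Gamma(\frac{n+m+1}2)}
  \sum_{z=0}^{m/2}\frac{(-1)^z}{1-2z}\binom{m/2}{z}
  Q^{\frac m2-z}\phi_{n-1}^{r,2z,0}(K,\beta)&&\text{for even $s$},\\
  &\frac{\Gamma(\frac n2)\Gamma(\frac m2+1)}
        {\sqrt\pi\,\Gamma(\frac{n+m+1}2)}\,
  Q^{\frac{m-1}2}\phi_{n-1}^{r,1,0}(K,\beta)&&\text{for odd $s$}.
\end{align*}
\end{theorem}

\subsection{The Extrinsic Formula}

Up to normalization, the next result is \cite[Theorem~4]{HWgen}.

\begin{theorem}\label{Thm_ext}
Let $K\in\cK^n$, $\beta\in\cB(\R^n)$ and $j,k,r,s\in\N_0$, where
$j<k<n$. Then
\begin{multline*}
  \int_{A(n,k)}\phi_j^{r,s,0}(K\cap E,\beta\cap E)\,\mu_k(\intd E)\\
  =\sum_{m=0}^{\lfloor s/2\rfloor}\chi_m
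  \Bigl(\tfrac d2\,Q^m\phi_d^{r,s-2m,0}(K,\beta)
  +m\,Q^{m-1}\phi_d^{r,s-2m,1}(K,\beta)\Bigr),
\end{multline*}
with the constants
\begin{align*}
  \chi_m&=\frac{D\,s!}{4^m\,m!\,(s-2m)!}\,
  \frac{\Gamma(\frac{k-j+s}2-m)}{\Gamma(\frac{n-j+s}2)}\,
  \frac{\Gamma(\frac{j+s}2-m+1)\,\Gamma(\frac c2+m)}
       {\Gamma(\frac{d+s}2+1)},\\
  D&=\frac{\binom{d-1}{j}}{\binom{n-1}{k}}\,
  \frac{\pi^{c/2}\,\Gamma(\frac n2)}{\Gamma(\frac c2)\Gamma(\frac k2+1)}.
\end{align*}
\end{theorem}

For $j=k-1$ we can insert
$\phi_{n-1}^{r,s,1}=Q\phi_{n-1}^{r,s,0}-\phi_{n-1}^{r,s+2,0}$. The
coefficient of $Q^z\phi_{n-1}^{r,s-2z,0}$ is then
$(\frac{n-1}2+z)\chi_z$ for $z=\lfloor s/2\rfloor$, and for smaller $z$
it is
\[
  \bigl(\tfrac{n-1}2+z\bigr)\chi_z-(z+1)\chi_{z+1}
  =\frac{(k-1)(n+s-1)}{2(k+s-1-2z)}\,\chi_z .
\]
By the duplication formula, these are the constants of
\cite[Theorems~5 and~6]{HW}.

\section{Proof of the Main Result}\label{sec4}

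\subsection{Two Integral Formulae}

We begin with the average on which the proof rests.

\begin{lemma}\label{Lem_avg}
Let $H$ be a Euclidean space of dimension $m$, let $e\in H$ be a unit
vector, let $F\subset H$ be a subspace of dimension $d$, and put
$\sigma=\norm{p_Fe}^2$. Let $\zeta$ be a $c$-vector of $H$, where
$1\le c\le d$ and $c<m$. If $\rho$ is uniform among the orthogonal maps
of $H$ fixing $e$, then
\[
  \E\norm{p_F\rho\zeta}^2
  =\frac{\binom{d-1}{c-1}}{\binom{m-1}{c-1}}
  \Bigl(\sigma\norm\zeta^2
  +\frac{d-m\sigma}{m-c}\,\norm{e\wedge\zeta}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Take an orthonormal basis $e_1=e,e_2,\dots,e_m$, and let $\zeta_I$,
$|I|=c$, be the coordinates of $\rho\zeta$ in the induced basis. The law
of $\rho\zeta$ is invariant under sign changes and permutations of
$e_2,\dots,e_m$. Distinct sets $I,I'$ of the same size differ in an
index other than $1$, so a sign change gives $\E\zeta_I\zeta_{I'}=0$.
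The permutations show that $\E\zeta_I^2$ has one value $A$ if $1\in I$
and one value $B$ if $1\notin I$. Since
$\sum_{I\not\ni1}\zeta_I^2=\norm{e\wedge\rho\zeta}^2=\norm{e\wedge\zeta}^2$,
\begin{equation}\label{AB}
  \tbinom{m-1}{c}B=\norm{e\wedge\zeta}^2,\qquad
  \tbinom{m-1}{c-1}A=\norm\zeta^2-\norm{e\wedge\zeta}^2 .
\end{equation}
Thus every unit $c$-vector $\xi$ satisfies
\[
  \E(\xi\cdot\rho\zeta)^2=B+(A-B)\bigl(1-\norm{e\wedge\xi}^2\bigr).
\]
Choose an orthonormal basis $f_1,\dots,f_d$ of $F$ with
$f_2,\dots,f_d\perp e$, and sum over the products $\xi$ of $c$ of these
vectors. The last bracket is $\sigma$ if $\xi$ contains $f_1$ and is $0$
otherwise. Hence
\[
  \E\norm{p_F\rho\zeta}^2=\tbinom dcB+\tbinom{d-1}{c-1}\sigma(A-B).
\]
Now insert \eqref{AB}, using $\binom dc=\frac dc\binom{d-1}{c-1}$ and
$\binom{m-1}c=\frac{m-c}c\binom{m-1}{c-1}$.
\end{proof}

For $0\le j<k<n$, $F\in G(n,d)$ and $u\in F^\perp\cap\Sn$, put
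\[
  J(F,u):=\int_{G(n,k)}Q(L)^i\,\pi_L(u)^s\,\norm{p_Lu}^{j-k}\,[F,L]^2\,
  \nu_k(\intd L).
\]
By \eqref{det} we have $[F,L]\le\norm{p_Lu}$. So \eqref{moment} shows
that the integral converges absolutely, with a bound independent of $u$.

\begin{proposition}\label{Prop}
If $k>1$, then
\[
  J(F,u)=\gamma\sum_{z=0}^{\lfloor s/2\rfloor+i}Q^z
  \bigl(\lambda_z^{(0)}u^{s+2i-2z}
  +\lambda_z^{(1)}Q(F)\,u^{s+2i-2z-2}\bigr).
\]
\end{proposition}

\begin{proof}
We evaluate at $y=au+be$, where $e$ is a unit vector in $H:=u^\perp$,
and we put $\sigma=\norm{p_Fe}^2$. Let $L\in G(n,k)$ be uniform. Almost
surely $t:=\norm{p_Lu}$ lies in $(0,1)$, and
\[
  L=U\oplus\R v,\qquad U:=L\cap H,\qquad
  v:=\pi_L(u)=tu+\sqrt{1-t^2}\,w,
\]
where $\dim U=k-1$, $v\perp U$, and $w\in H$ is a unit vector orthogonal
to $U$. With $\tau:=\norm{p_Ue}^2$ and $h:=w\cdot e$, we have
\begin{equation}\label{coord}
  v\cdot y=at+b\sqrt{1-t^2}\,h,\qquad
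  \norm{p_Ly}^2=(v\cdot y)^2+b^2\tau .
\end{equation}

\emph{Step 1: Averaging the determinant.} Let $\eta$ represent $L^\perp$
and put $\zeta=p_H\eta$. By \eqref{height},
\[
  \norm\zeta=\norm{u\wedge\eta}=t,\qquad
  \norm{e\wedge\zeta}=\norm{u\wedge e\wedge\eta}
  =\norm{p_Lu\wedge p_Le}=t\sqrt\tau .
\]
An orthogonal map $\rho$ fixing $u$ and $e$ preserves $\nu_k$ and leaves
$t,\tau,h$ unchanged. Moreover $[F,\rho L]=\norm{p_F\rho\zeta}$, because
$F\subset H$. We may therefore replace $[F,L]^2$ by its mean over these
$\rho$, which Lemma~\ref{Lem_avg} provides with $m=n-1$. This gives
\begin{equation}\label{reduced}
  J(F,u)(y)=C\;\E\Bigl[t^{j-k+2}\,W\,
  \bigl((v\cdot y)^2+b^2\tau\bigr)^i(v\cdot y)^s\Bigr],
\end{equation}
where
\[
  W=(k-1)\sigma+\bigl(d-(n-1)\sigma\bigr)\tau,\qquad
  C=\binom{d-1}{j}\frac{(c-1)!\,(k-2)!}{(n-2)!}.
\]

\emph{Step 2: Taking moments.} Replace $L$ by $\rho L$, where now $\rho$
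is uniform among the orthogonal maps fixing $u$ and is independent of
$L$. This preserves $t$ and the law of $L$. In the definitions of $\tau$
and $h$, it replaces $e$ by the uniform unit vector $\rho^{-1}e$ of $H$.
Hence $(\tau,h)$ is independent of $t$, has the same law as $(\tau,-h)$,
and has the moments \eqref{moment} belonging to the subspaces $U$ and
$\R w$ of $H$.

We expand \eqref{reduced} binomially, using \eqref{coord}. Odd powers of
$h$ drop out, and with $l=s+2i-2p-2q$ we obtain
\begin{multline*}
  J(F,u)(y)=C\sum_{p=0}^i\sum_{q=0}^{\lfloor s/2\rfloor+i-p}
  \binom ip\binom{s+2i-2p}{2q}a^l\,b^{2p+2q}\\
  \times\E\bigl[t^{j-k+2+l}(1-t^2)^q\bigr]\;
  \E\bigl[\tau^ph^{2q}W\bigr].
\end{multline*}
The law of $t$ is the same if $L$ is fixed and $u$ is uniform. So both
expectations are given by \eqref{moment}:
\begin{align*}
  \E\bigl[t^{j-k+2+l}(1-t^2)^q\bigr]
  &=\frac{\Gamma(\frac n2)}{\Gamma(\frac k2)\Gamma(\frac c2)}\,
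  \frac{\Gamma(\frac{j+s}2+i-p-q+1)\,\Gamma(\frac c2+q)}
       {\Gamma(\frac{d+s}2+i-p+1)},\\
  \E\bigl[\tau^ph^{2q}W\bigr]
  &=\frac{(\frac{k-1}2)_p\,(\frac12)_q}{(\frac{n-1}2)_{p+q+1}}\,
  \bigl(\vartheta_{p,q}^{(0)}-\sigma\vartheta_{p,q}^{(1)}\bigr).
\end{align*}
In the second line we have used that
\[
  (k-1)\sigma\bigl(\tfrac{n-1}2+p+q\bigr)
  +\bigl(d-(n-1)\sigma\bigr)\bigl(\tfrac{k-1}2+p\bigr)
  =\vartheta_{p,q}^{(0)}-\sigma\vartheta_{p,q}^{(1)} .
\]
The binomial coefficients and the Gamma factors depending on $p,q$ make
up $M_{p,q}$. By the duplication formula
$\Gamma(\frac x2)\Gamma(\frac{x+1}2)=2^{1-x}\sqrt\pi\,\Gamma(x)$ for
$x=n-1$, $k-1$ and $c$, the remaining constant is
\[
  C\,\frac{\Gamma(\frac n2)\Gamma(\frac{n-1}2)}
  {\Gamma(\frac k2)\Gamma(\frac{k-1}2)\Gamma(\frac c2)\sqrt\pi}=\gamma .
\]
Finally, $a$, $b^2$ and $b^2\sigma$ are the values at $y$ of the tensors
$u$, $Q-u^2$ and $Q(F)$. Therefore
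\[
  J(F,u)=\gamma\sum_{p,q}M_{p,q}\,u^{l}
  \Bigl(\vartheta_{p,q}^{(0)}(Q-u^2)^{p+q}
  -\vartheta_{p,q}^{(1)}Q(F)(Q-u^2)^{p+q-1}\Bigr),
\]
where no negative power occurs since $\vartheta_{0,0}^{(1)}=0$. Expanding
the powers of $Q-u^2$ and collecting the terms with $Q^z$ gives the
assertion.
\end{proof}

\subsection{Polytopes and General Convex Bodies}

The integral $J$ arises from the sections of a polytope as follows
(compare \cite[Theorem~3.1]{Rataj} and \cite[p.~503]{HSS}).

\begin{lemma}\label{Lem_slice}
Let $P$ be a polytope, let $0\le j<k<n$, and let $f\colon\R^n\to\R$ be a
bounded Borel function. Then
\begin{multline*}
  \int_{A(n,k)}Q(E)^i\int f\,\intd\phi_{j,E}^{r,s,0}(P\cap E,\cdot)\,
  \mu_k(\intd E)\\
  =\sum_{F\in\cF_d(P)}\int_Ff(x)x^r\,\cH^d(\intd x)
  \int_{N(P,F)\cap\Sn}J(F,u)\,\cH^{k-j-1}(\intd u).
\end{multline*}
\end{lemma}

\begin{proof}
Almost every flat $E=L+z$ misses the faces of $P$ of dimension less than
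$c$ and is transversal to the affine hulls of the others. The $j$-faces
of $P\cap E$ are then the sets $F\cap E$ with $F\in\cF_d(P)$ and
$E\cap\relint F\neq\emptyset$; the other $d$-faces meet $E$ in
$\cH^j$-null sets. The normal cone of $P\cap E$ at $F\cap E$ is generated
by the normals of the active constraints. It is thus $N(P,F)+L^\perp$ in
$\R^n$, and $p_LN(P,F)$ in $L$. In particular, it does not depend on $z$.

It remains to use the two Jacobians in \eqref{det}. Fubini's theorem for
the map $p_{L^\perp}$ on $F$ gives
\begin{equation}\label{jac1}
  \int_{L^\perp}\int_{F\cap(L+z)}f(x)x^r\,\cH^j(\intd x)\,\cH^c(\intd z)
  =[F,L]\int_Ff(x)x^r\,\cH^d(\intd x).
\end{equation}
Next put $N=N(P,F)\subset F^\perp$ and $l=k-j=\dim F^\perp$. The map
$p_L$ is injective on $F^\perp$. Polar coordinates, this linear
substitution, and polar coordinates again give
\begin{align*}
  \int_{p_LN\cap\Sn}v^s\,\cH^{l-1}(\intd v)
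  &=l\,[F,L]\int_{\{x\in N:\,\norm{p_Lx}\le1\}}\pi_L(x)^s\,\cH^l(\intd x)\\
  &=[F,L]\int_{N\cap\Sn}\pi_L(u)^s\norm{p_Lu}^{-l}\,\cH^{l-1}(\intd u).
\end{align*}
Multiply this by \eqref{jac1} and by $Q(L)^i$, sum over $F$, and
integrate over $L$. The integrals over $L$ and $u$ may be interchanged by
the absolute convergence noted after the definition of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Insert Proposition~\ref{Prop} into Lemma~\ref{Lem_slice} and compare with
\eqref{def}. This proves the theorem for polytopes, in the form where
both sides are integrated against a bounded Borel function $f$.

For $K\in\cK^n$, choose polytopes $P_1\supset P_2\supset\cdots$ with
intersection $K$, and let $f$ be bounded and continuous. For every flat
$E$, the compact sets $P_m\cap E$ decrease to $K\cap E$. They therefore
converge to $K\cap E$ in the Hausdorff metric or are eventually empty. By
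weak continuity, the integrands on the left converge for every $E$, and
the right sides converge as well. The integrands are bounded by a
constant multiple of $V_j(P_m\cap E)\le V_j(P_1)$, and they vanish unless
$E$ meets $P_1$. Dominated convergence now gives the formula for $K$ and
$f$.

The bounded Borel functions $f$ for which the integrand is
$\mu_k$-measurable and the formula for $K$ holds form a vector space that
is closed under bounded pointwise limits. It contains the bounded
continuous functions, and hence the indicator function of $\beta$. As
$\phi_{j,E}^{r,s,0}(K\cap E,\cdot)$ is concentrated on $E$, the proof is
complete.
\end{proof}

\section{Proofs of the Further Formulae}\label{sec5}

The approximation argument just given applies without change to
Theorem~\ref{Thm_bd}(b) and to Theorem~\ref{Thm_ext}. For these two
statements it is thus enough to consider a polytope $P$.

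\begin{proof}[Proof of Theorem~\ref{Thm_bd}]
Part (a) follows from Fubini's theorem and \eqref{moment}, which gives
$\E\norm{p_Ly}^{2i}=(\frac k2)_i\norm y^{2i}/(\frac n2)_i$.

For (b), Lemma~\ref{Lem_slice} leaves us to compute $J(u^\perp,u)$. If
$L=\R x$ with $x\in\Sn$, then $[u^\perp,L]=\norm{p_Lu}=|x\cdot u|$,
$\pi_L(u)=\sign(x\cdot u)\,x$ and $Q(L)=x^2$. Put $\psi(a)=a$ for odd $s$
and $\psi(a)=|a|$ for even $s$. With a standard Gaussian vector $X$,
homogeneity gives
\[
  J(u^\perp,u)(y)
  =\frac{\E\bigl[\psi(X\cdot u)(X\cdot y)^m\bigr]}
        {2^{(m+1)/2}\,(\frac n2)_{(m+1)/2}} .
\]
The numerator is $m!$ times the part of degree $m$ in $y$ of
\[
  \E\bigl[\psi(X\cdot u)\,e^{X\cdot y}\bigr]
  =e^{\norm y^2/2}\,\Psi(u\cdot y),\qquad
  \Psi(a):=\E\,\psi(X\cdot u+a).
\]
For odd $s$ we have $\Psi(a)=a$. For even $s$, the function $\Psi$ is
even, $\Psi(0)=\sqrt{2/\pi}$ and $\Psi''(a)=\sqrt{2/\pi}\,e^{-a^2/2}$, so
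that
\[
  \Psi(a)=\sqrt{\frac2\pi}\,\sum_{z\ge0}
  \frac{(-1)^z\,a^{2z}}{2^z\,z!\,(1-2z)} .
\]
Reading off the terms of degree $m$ and using
$\sqrt\pi\,m!=2^m\Gamma(\frac{m+1}2)\Gamma(\frac m2+1)$ gives both
formulae.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_ext}]
We encode spherical moments by Gaussian integrals over cones, as is done
in \cite{McMullen}. For a convex cone $N$ of dimension $l$, put
\begin{equation}\label{gen}
\begin{split}
  G_N(y)&:=\int_Ne^{x\cdot y-\norm x^2}\,\cH^l(\intd x)\\
  &\phantom{:}=\sum_{s\ge0}\frac{\Gamma(\frac{l+s}2)}{2\,s!}
  \int_{N\cap\Sn}(u\cdot y)^s\,\cH^{l-1}(\intd u).
\end{split}
\end{equation}
Let $F\in\cF_d(P)$ and $N=N(P,F)$, and let $L$ be uniform. By
\eqref{jac1} and the first paragraph of the proof of
Lemma~\ref{Lem_slice}, the face $F$ contributes to the Crofton integral
the product of $\int_{F\cap\beta}x^r\,\cH^d(\intd x)$ and
\[
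  \E\Bigl[[F,L]\int_{(N+L^\perp)\cap\Sn}u^s\,\cH^{n-j-1}(\intd u)\Bigr].
\]
We therefore compute $S(y):=\E\bigl[[F,L]\,G_{N+L^\perp}(y)\bigr]$. The
addition map on $F^\perp\times L^\perp$ has Jacobian $[F,L]$, so with
$g(x)=e^{x\cdot y-\norm x^2}$,
\[
  S(y)=\int_N\E\Bigl[[F,L]^2\int_{L^\perp}g(x+w)\,\cH^c(\intd w)\Bigr]
  \cH^{k-j}(\intd x).
\]

Use polar coordinates in $L^\perp$, and let $e$ be a uniform unit vector
of $L^\perp$. Then $e$ is uniform on $\Sn$, and given $e$, the law of $L$
is invariant under the orthogonal maps fixing $e$. If $\eta$ represents
$L^\perp$, then $e\wedge\eta=0$. Lemma~\ref{Lem_avg} with $H=\R^n$ thus
shows that the conditional mean of $[F,L]^2$ is $B\norm{p_Fe}^2$, where
$B=\binom{d-1}{j}/\binom{n-1}{k}$. Returning from polar coordinates, now
in $\R^n$, we get
\[
  S(y)=B\,\frac{\omega_c}{\omega_n}\int_N\int_{\R^n}
  g(x+w)\,\frac{\norm{p_Fw}^2}{\norm w^{k+2}}\,
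  \cH^n(\intd w)\,\cH^{k-j}(\intd x).
\]
All integrands are nonnegative. We insert
\[
  \frac{\Gamma(\frac k2+1)}{\norm w^{k+2}}
  =\int_0^1\theta^{\frac k2}(1-\theta)^{-\frac k2-2}
  e^{-\theta\norm w^2/(1-\theta)}\,\intd\theta
\]
and substitute $w'=w+(1-\theta)x$. Since $p_Fx=0$, the integral over $w$
becomes
\begin{multline*}
  e^{\theta x\cdot y-\theta\norm x^2}
  \int_{\R^n}e^{w'\cdot y-\norm{w'}^2/(1-\theta)}\norm{p_Fw'}^2\,
  \cH^n(\intd w')\\
  =e^{\theta x\cdot y-\theta\norm x^2}\,\pi^{\frac n2}
  (1-\theta)^{\frac n2+1}\,e^{(1-\theta)\norm y^2/4}
  \Bigl(\frac d2+\frac{1-\theta}4\norm{p_Fy}^2\Bigr).
\end{multline*}
The first factor integrates over $N$ to
$\theta^{-(k-j)/2}G_N(\sqrt\theta\,y)$. Expanding the other exponential,
we arrive at
\begin{multline*}
  S(y)=D\sum_{m\ge0}
  \frac{\frac d2\norm y^{2m}+m\norm y^{2m-2}\norm{p_Fy}^2}{4^m\,m!}\\
  \times\int_0^1\theta^{\frac j2}(1-\theta)^{\frac c2+m-1}
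  G_N(\sqrt\theta\,y)\,\intd\theta .
\end{multline*}
Now apply \eqref{gen} on both sides, with $l=n-j$ on the left and $l=k-j$
on the right; the series converge absolutely by the Gaussian decay. In
the terms of degree $s$, the integral over $\theta$ is the Beta integral
with parameters $\frac{j+s}2-m+1$ and $\frac c2+m$. This yields the
coefficient $\chi_m$, and summation over $F$ gives the theorem.
\end{proof}

\end{document}
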